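# Well-tempered metadynamics: almost sure convergence and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Well-tempered metadynamics computes a free energy $F$ by biasing a diffusion with Gaussian hills laid along its own past. Its convergence has been derived from a limiting differential equation (Dama, Parrinello and Voth, 2014), and proved for collective variables taking finitely many values (Fort, Jourdain, Lelièvre and Stoltz, 2018). We prove it for overdamped Langevin dynamics on a compact manifold, with a periodic collective variable of any dimension and arbitrary parameters. No bound on the bias and no separation of time scales is assumed. Almost surely the estimate converges to $F$ with all its derivatives. After $n$ hills of width $\sigma$, its error is essentially the Fourier tail of $F$ beyond the frequency $\sigma^{-1}\sqrt{2\log\log n}$. Reweighted averages nevertheless satisfy a central limit theorem at speed $\sqrt n$. An example shows that convergence of the limiting equation does not imply convergence of the algorithm.

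## 1 Introduction

### Well-tempered metadynamics

Let $M$ be a smooth compact connected Riemannian manifold without boundary, let $U\in C^\infty(M)$, and let $\mu$ be the probability measure proportional to $e^{-U}\mathrm{vol}$. Let $\mathbb T=\mathbb R^m/\Lambda$ be a flat torus with uniform probability $dz$. Let $\xi:M\to\mathbb T$ be a smooth submersion, called the *collective variable*. The image of $\mu$ under $\xi$ has a smooth positive density, proportional to $e^{-F}$. The function $F$, normalized by $\int F\,dz=0$, is the *free energy*.

A *bias* is a function $V\in C^\infty(\mathbb T)$. It defines the generator
$$L_V=\Delta-\langle\nabla(U+V\circ\xi),\nabla\,\cdot\,\rangle ,$$
which is reversible for the probability measure $\mu_V\propto e^{-V\circ\xi}\mu$.

Fix $h,\omega,\theta>0$ and a function $G$ on $\mathbb T$, the *hill*. Put $P_V=e^{hL_V}$. Starting from any $x_0\in M$ and from $V_0=0$, draw $x_{n+1}$ according to $P_{V_n}(x_n,\cdot)$ and set
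$$z_{n+1}=\xi(x_{n+1}),\qquad w_{n+1}=\omega e^{-V_n(z_{n+1})/\theta},\qquad V_{n+1}=V_n+w_{n+1}G(\cdot-z_{n+1}).\tag{1}$$
The output of the algorithm is
$$F_n=-av_n,\qquad\text{where } a=1+1/\theta\ \text{ and }\ v_n=V_n-\textstyle\int V_n\,dz .$$

This is *well-tempered metadynamics*, at temperature $1$ and with bias factor $1+\theta$. It was introduced by Barducci, Bussi and Parrinello [1] as a variant of metadynamics [12], and it is a standard tool of molecular simulation. Its use rests on the claim that $F_n\to F$. We ask whether this holds almost surely, in which topology, and how fast.

### Notation and Background

**Standing notation.** We write $\|\cdot\|$ for the uniform norm and the associated operator norm, and $\|\cdot\|_p$ for the norm of $L^p(dz)$. Frequencies $k$ range over the dual lattice, and $\hat\varphi(k)=\int\varphi(z)e^{-ik\cdot z}dz$. The parts of the Fourier series of $\varphi$ with $|k|\le R$ and $|k|>R$ are denoted by $\varphi^{\le R}$ and $\varphi^{>R}$. The natural filtration of $(x_n)$ is $(\mathcal F_n)$. We write $\alpha_n\preceq n^b$ when, almost surely, $\alpha_n=O(n^{b+\eta})$ for every $\eta>0$.

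The accepted justification of (1) is due to Dama, Parrinello and Voth [7]. Using the ODE method of stochastic approximation, they derive a deterministic equation for the bias, which is (4) below. They then find a Lyapunov function for it when the hills are positive definite.

The ODE method requires the iterates to stay in a compact set on which the frozen dynamics mixes uniformly. To our knowledge this has never been established for (1). It is not a formality. The obvious estimates allow barriers whose height is a large multiple of $\log n$, and such barriers can hold a diffusion for much longer than $n$. Proposition 3.4 gives positive definite hills for which the equation converges and the algorithm does not.

Complete proofs are known for other models. Fort, Jourdain, Lelièvre and Stoltz [8] treat a collective variable with finitely many values, the hills being indicator functions. Benaïm and Bréhier [2] treat diffusions with a different bias, which is bounded by construction. Metadynamics with constant hill heights is analysed in [6] and [10] under the adiabatic hypothesis that the collective variable decouples from the other coordinates. The error made without that hypothesis is discussed in [10].

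Our method comes from Benaïm and Raimond [5], who study a diffusion driven by its normalized occupation measure. They invert the generator of the diffusion with frozen interaction. This splits the occupation measure into a drift, a martingale and small remainders, and leads to an Ornstein–Uhlenbeck limit in logarithmic time. (See [11] for the discrete-time form of the decomposition and its history.) Their interaction is bounded, and Raimond [14] lets it grow like a small multiple of $\log t$.

For (1), the same decomposition works as soon as $v_n=o(\log n)$. The main new step is to prove this bound. We show that nearly all the mass of the hills is laid where the bias is almost convex, and that such hills hardly increase a certain quadratic energy. This energy is familiar from the invariant measures of self-repelling diffusions [3, 16].

### Organisation of the paper

We assume throughout:

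**Hypothesis 1.1.** *The hill $G$ is smooth and nonnegative. Its Fourier coefficients $g_k=\hat G(k)$ are all positive, and $g_0=1$.*

The normalization $g_0=1$ only amounts to a choice of $\omega$. The main example is the periodized Gaussian, $g_k=e^{-\sigma^2|k|^2/2}$. Since $\Lambda$ is arbitrary, a linear change of variables covers anisotropic Gaussians too.

Section 2 introduces the limiting objects. Section 3 contains the results and two examples. The proofs are in Section 4, and the appendix holds two independent arguments. The letters $c$ and $K$ stand for positive deterministic constants, and $C$ for an almost surely finite random one. Their values vary between formulas.

## 2 The frozen diffusion and the limiting equation

### 2.1 The operators $P_v$ and $Q_v$

Adding a constant to $V$ changes neither $P_V$ nor $\mu_V$, so we usually index them by the centred bias $v$. We use the classical bounds [13] on the kernel $q_s$ of $e^{s\Delta}$:
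$$K^{-1}e^{-K/s}\le q_s(x,y)\le Ks^{-\dim M/2},\qquad 0<s\le h.\tag{2}$$
For $f\in C(M)$ let
$$Q_vf=\sum_{j\ge0}(P_v^jf-\mu_vf),\qquad\text{so that}\qquad (I-P_v)Q_vf=f-\mu_vf.$$

**Lemma 2.1.** *Put $\ell(v)=1+\|v\|_{C^2}$. Then*
$$\|Q_v\|\le e^{K\ell(v)},\qquad \|P_v-P_{v'}\|\le K\|v-v'\|_{C^1},\qquad \|Q_v-Q_{v'}\|\le e^{K\ell(v)+K\ell(v')}\|v-v'\|_{C^1}.$$

**Proof.** Let $\phi=U+v\circ\xi$ and $s=h/\ell(v)$. On $[0,s]$, the law of the diffusion generated by $L_v$ has density
$$\exp\Big(\tfrac12\phi(X_0)-\tfrac12\phi(X_s)+\int_0^s\big(\tfrac12\Delta\phi-\tfrac14|\nabla\phi|^2\big)(X_t)\,dt\Big)\ge e^{-K\ell(v)}$$
with respect to the law of the diffusion generated by $\Delta$. By (2), $e^{sL_v}(x,\cdot)\ge e^{-K\ell(v)}\mu$ for all $x$. Hence $P_v$ satisfies Doeblin's condition with this constant, which gives the first bound.

The second bound follows from Girsanov's theorem and Pinsker's inequality.

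For the third, let $\Pi_vf=\mu_vf$. Then $\|\Pi_v-\Pi_{v'}\|\le K\|v-v'\|$ and $Q_v+\Pi_v=(I-P_v+\Pi_v)^{-1}$. The identity $S^{-1}-S'^{-1}=S^{-1}(S'-S)S'^{-1}$ concludes. **QED**

### 2.2 The space $\mathcal H$ and the function $J$

Let $\mathcal H$ be the Hilbert space of real functions on $\mathbb T$ with mean zero and
$$\|\varphi\|_{\mathcal H}^2=\sum_{k\ne0}|\hat\varphi(k)|^2/g_k<\infty .$$
By the Cauchy–Schwarz inequality, $\|\varphi\|_{C^j}\le K_j\|\varphi\|_{\mathcal H}$ for every $j$. The function $G_z=G(\cdot-z)-1$ belongs to $\mathcal H$, depends continuously on $z$, and satisfies $\langle\varphi,G_z\rangle_{\mathcal H}=\varphi(z)$.

For $v\in\mathcal H$ define
$$J(v)=\frac1a\log\int e^{-F-av}dz,\qquad \rho_v=\frac{e^{-F-av}}{\int e^{-F-av}dz},\qquad \Gamma(v)=\int G_z\,\rho_v(z)\,dz .\tag{3}$$
Jensen's inequality gives $J\ge0$. The first derivative of $J$ in the direction $\varphi$ is $-\int\varphi\rho_v\,dz$. The second is $a\,\mathrm{Var}_{\rho_v}(\varphi)$, which lies in $[0,K\|\varphi\|_{\mathcal H}^2]$. So $J$ is convex, and its gradient $\nabla J=-\Gamma$ is bounded and Lipschitz. The limiting equation of the algorithm is
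$$\frac{dv}{d\tau}=\Gamma(v)=-\nabla J(v).\tag{4}$$

The expected limit is $v^*=-F/a$. It need not belong to $\mathcal H$: for Gaussian hills, the elements of $\mathcal H$ are entire functions. Thus (4) generally has no equilibrium in $\mathcal H$.

Since $e^{-y}-1+y\ge c\min(y^2,|y|)$, every $W$ of mean zero with $\log\int e^{-W}dz\le1$ satisfies
$$\|W\|_1^2\le K\log\int e^{-W}dz.\tag{5}$$

### 2.3 The process $Z^f$

Write $\mu^*,P_*,Q_*$ for $\mu_{v^*},P_{v^*},Q_{v^*}$. For $f\in C(M)$ put
$$f^*=\frac{d\mu}{d\mu^*}\,(f-\mu f),\qquad u^*=Q_*f^*,\qquad \Sigma(f)=\mu^*\big(P_*(u^*)^2-(P_*u^*)^2\big).$$
This is the asymptotic variance of importance sampling with the fixed bias $v^*$. With $B$ a standard Brownian motion, let
$$Z^f_s=\Sigma(f)^{1/2}e^{-s/2}B(e^s),\qquad s\ge0 .$$
It is a stationary Ornstein–Uhlenbeck process with drift coefficient $-1/2$ and variance $\Sigma(f)$.

## 3 Limit theorems for the bias and for reweighted averages

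The following results hold for all $h,\omega,\theta>0$ and every starting point.

**Theorem 3.1.** *Almost surely, $\|F_n-F\|_1\to0$, and $\frac1n\sum_{j=1}^n\delta_{x_j}$ converges weakly to $\mu^*$.*

**Theorem 3.2.** *Let $G$ be the periodized Gaussian of width $\sigma$, and put $R_n=\sigma^{-1}\sqrt{2\log\log n}$. The following hold almost surely.*

*(i) For every $j$, in $C^j(\mathbb T)$,*
$$F_n\to F\qquad\text{and}\qquad V_n-\theta\log n\to-\frac{\theta}{1+\theta}F+\theta\log\frac{\omega}{\theta\int e^{-F/(1+\theta)}dz}.$$

*(ii) For every $\eta\in(0,1)$, as $n\to\infty$,*
$$\|F^{>(1+\eta)R_n}\|_2-C(\log n)^{-\eta}\le\|F_n-F\|_2\le(1+o(1))\|F^{>(1-\eta)R_n}\|_2+C(\log n)^{-\eta/2}.$$

Averages under $\mu$ are estimated by undoing the bias. Let $\kappa:C(\mathbb T)\to\mathbb R$ be Lipschitz, and for $f\in C(M)$ set
$$\beta_j=e^{v_j(z_{j+1})-\kappa(v_j)},\qquad \bar f_n=\frac{\sum_{j<n}\beta_jf(x_{j+1})}{\sum_{j<n}\beta_j}.$$
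The choice $\kappa(v)=\log\int e^{av}dz-\log\int e^{v/\theta}dz$ gives the estimator of Tiwary and Parrinello [17]. The choice $\kappa=0$ gives that of Schäfer and Settanni [15].

**Theorem 3.3.** *Let $G$ be a periodized Gaussian. As $t\to\infty$, the process*
$$\Big(e^{(t+s)/2}\big(\bar f_{\lfloor e^{t+s}\rfloor}-\mu f\big)\Big)_{s\ge0}$$
*converges in law to $Z^f$. In particular, $\sqrt n(\bar f_n-\mu f)$ converges in law to $\mathcal N(0,\Sigma(f))$.*

We make no claim about underdamped dynamics, nonperiodic collective variables, or truncated hills that violate Hypothesis 1.1.

### 3.1 Examples

#### 3.1.1 An analytic free energy

Take $M=\mathbb T=\mathbb R/2\pi\mathbb Z$, $\xi=\mathrm{id}$ and $U=F=\sum_{k\ge1}e^{-bk}\cos kz$ with $b>0$. Then $\|F^{>R}\|_2=e^{-bR+O(1)}$, and Theorem 3.2 gives
$$\log\|F_n-F\|_2\sim-\frac b\sigma\sqrt{2\log\log n}\qquad\text{a.s.}$$
The error decays more slowly than every power of $1/\log n$. An error of order $n^{-1/2}$, as observed numerically in [1], can only be a transient regime here. By Theorem 3.3, reweighting does attain that order for each observable.

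#### 3.1.2 Hills that are not translates of one another

Take the same $M$ and $\xi$, with $U=0$ and $x_0=0$. In (1), replace $G(\cdot-z)$ by a kernel $G(\cdot,z)$.

**Proposition 3.4.** *There is a smooth, symmetric, strictly positive and strictly positive definite kernel $G$, with $\int G(z,z')\,dz=1$, that has the following property. For all large $\theta$ and all $h,\omega>0$, with positive probability the points $x_n$ remain in a proper arc and $\|v_n\|\to\infty$.*

For this kernel, (4) is still the gradient flow of the convex function $J$, in the reproducing kernel space of $G-1$. That space contains the minimizer $v^*=0$. Hence $J\to0$ along every solution, and every solution tends to $v^*$ in $L^1$ by (5). So no argument based on (4) alone can prove the convergence of the algorithm.

## 4 Proof of the main results

Let $\tau_n=w_1+\dots+w_n=\int V_n\,dz$. From (1),
$$0\le V_n\le\|G\|\tau_n,\qquad \|V_n\|_{C^3}\le\|G\|_{C^3}\tau_n,\qquad |\hat V_n(k)|\le g_k\tau_n.\tag{6}$$
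In particular $\omega e^{-\|G\|\tau_n/\theta}\le w_{n+1}\le\omega$. So the increments of $e^{\|G\|\tau_n/\theta}$ are bounded below, and
$$\tau_n\ge\frac{\theta}{\|G\|}\log n-K.\tag{7}$$

### 4.1 A lemma on nonconvex points

Let $\mathsf E_x$ denote expectation for the diffusion $X$ with generator $L_V$ started at $x$. Put $Y_s=\xi(X_s)$.

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\tau_0$ with the following property. Suppose that $\tau\ge\tau_0$, that $\|V\|_{C^3}\le\|G\|_{C^3}\tau$, and that $\mathrm{Hess}\,V(\xi(x))$ has an eigenvalue at most $-\varepsilon\tau$. Then*
$$\mathsf E_xV(Y_h)\le V(\xi(x))-c(\log\tau)^2.$$

**Proof.** Let $A=(\langle\nabla\xi_i,\nabla\xi_j\rangle)_{i,j\le m}$. This matrix is smooth and uniformly positive definite, because $\xi$ is a submersion. For $\varphi\in C^2(\mathbb T)$, the semimartingale $\varphi(Y_s)$ has
$$\text{drift }\ -\nabla\varphi\cdot A\nabla V+O(\|\varphi\|_{C^2})\qquad\text{and bracket rate }\ 2\nabla\varphi\cdot A\nabla\varphi.\tag{8}$$
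Put $p_s=\nabla V(Y_s)$ and $H_s=\mathrm{Hess}\,V(Y_s)$. Let $T=(\log\tau)/\tau$ and $I=\mathsf E_x\int_0^T|p_s|^2ds$. Taking $\varphi=V$ in (8) gives
$$\mathsf E_xV(Y_T)\le V(\xi(x))+K\log\tau-cI.\tag{9}$$

*Step 1: $I\ge(\log\tau)^2$ for large $\tau$.* Suppose the contrary, and let $d_s=d(X_s,x)$. In a smooth embedding of $M$ in Euclidean space, $X$ has drift $O(1+|p_s|)$ and bounded bracket rate. Therefore
$$\sup_{s\le T}\mathsf E_xd_s^2\le K(T+TI)\le K(\log\tau)^3/\tau.\tag{10}$$

The matrix $A(x)H_0$ is similar to $A(x)^{1/2}H_0A(x)^{1/2}$. So there are a unit vector $b$ and a number $\lambda\ge c\varepsilon$ with $A(x)H_0b=-\lambda\tau b$. Let $y_s=\tau^{-1/2}\,b\cdot p_s$, and apply (8) to $\varphi=\tau^{-1/2}\,b\cdot\nabla V$. Since $|H_s-H_0|\le K\tau d_s$ and $|A(X_s)-A(x)|\le Kd_s$, the process $y$ has
$$\text{drift }\ \lambda\tau y_s+O\big(\tau^{1/2}(1+d_s|p_s|)\big)\qquad\text{and bracket rate at least }\ 2c\lambda^2\tau-K\tau d_s .$$

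Let $\chi(y)=\sqrt{1+y^2}$, so that $|\chi'|\le1$ and $0<\chi''\le1$. We have $y\chi'\ge\chi/2$ for $|y|\ge1$, and $\chi''\ge\chi/4$ for $|y|\le1$. Hence $\lambda y\chi'+c\lambda^2\chi''\ge\alpha\chi$ on $\mathbb R$, for some $\alpha=\alpha(\varepsilon)>0$. By Itô's formula, for $s\le T$,
$$\mathsf E_x\chi(y_s)\ge1+\alpha\tau\int_0^s\mathsf E_x\chi(y_t)\,dt-K\,\mathsf E_x\int_0^T\big(\tau^{1/2}+\tau^{1/2}d_t|p_t|+\tau d_t\big)dt .$$
By (10) and the Cauchy–Schwarz inequality, the last term is $O((\log\tau)^3\tau^{-1/2})$. It is thus at most $1/2$ for large $\tau$, and Gronwall's argument gives $\mathsf E_x\chi(y_s)\ge\frac12e^{\alpha\tau s}$. Consequently
$$I\ge\tau\int_0^T\mathsf E_xy_s^2\,ds\ge\tau\int_0^T\big(\tfrac14e^{2\alpha\tau s}-1\big)ds=\frac{\tau^{2\alpha}-1}{8\alpha}-\log\tau .$$
For large $\tau$ this contradicts $I<(\log\tau)^2$.

*Step 2: for all $x'\in M$ and $t\in[\tau^{-2},h]$,*
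$$\mathsf E_{x'}V(Y_t)\le V(\xi(x'))+K\log\tau.\tag{11}$$
Let $\nu_t$ be the law of $X_t$ started at $x'$, and let $s=\tau^{-2}$. By Girsanov's theorem, the relative entropy of $\nu_s$ with respect to $q_s(x',\cdot)\mathrm{vol}$ is at most $K\tau^2s=K$. With (2), this gives $\mathrm{Ent}(\nu_s|\mu)\le K\log\tau$. Since $\mu_V$ is invariant, the quantity
$$\mathrm{Ent}(\nu_t|\mu_V)=\mathrm{Ent}(\nu_t|\mu)+\nu_t(V\circ\xi)+\log\mu(e^{-V\circ\xi})$$
is nonincreasing in $t$. As $\mathrm{Ent}(\nu_t|\mu)\ge0$, we get $\nu_t(V\circ\xi)\le\nu_s(V\circ\xi)+K\log\tau$. Finally, (8) gives $\nu_s(V\circ\xi)\le V(\xi(x'))+K\tau s$. This proves (11).

The lemma follows from (9), Step 1, and (11) applied at $x'=X_T$ with $t=h-T$. **QED**

### 4.2 First estimates

**Proposition 4.2.** *Almost surely, $\tau_n\sim\theta\log n$ and $\|v_n\|_{C^j}=o(\log n)$ for every $j$. In particular $w_n\preceq n^{-1}$.*

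**Proof.** Fix $\varepsilon>0$. Let $E_n\in\mathcal F_n$ be the event that $\mathrm{Hess}\,V_n(z_n)$ has an eigenvalue at most $-\varepsilon\tau_n$. Note that $V_n(z_n)\le V_{n-1}(z_n)+\omega G(0)$. For large $n$, Lemma 4.1 and Jensen's inequality then give, on $E_n$,
$$\mathsf E[w_{n+1}\mid\mathcal F_n]\ge\omega e^{-V_n(z_n)/\theta}e^{c(\log\tau_n)^2}\ge K^{-1}w_n\,e^{c(\log\tau_n)^2}.\tag{12}$$

Let $S_n=\sum_{j<n}\mathsf E[w_{j+1}\mid\mathcal F_j]$. The martingale $\tau_n-S_n$ has bracket at most $\omega S_n$, and $\tau_n\to\infty$ by (7). The strong law for martingales yields $S_n\sim\tau_n$. Together with (12), this shows that
$$\sum_{j\le n}w_j\mathbf 1_{E_j}=o(\tau_n)\qquad\text{a.s.}\tag{13}$$

Now consider the energy
$$\Phi_n=\sum_k|k|^2|\hat V_n(k)|^2/g_k,$$
which is finite by (6). Expanding $\hat V_{n-1}(k)=\hat V_n(k)-w_ng_ke^{-ik\cdot z_n}$ gives
$$\Phi_n-\Phi_{n-1}=-2w_n\Delta V_n(z_n)-w_n^2\sum_k|k|^2g_k\le2w_n\tau_n\,(m\varepsilon+K\mathbf 1_{E_n}).$$
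By (13), $\limsup\Phi_n/\tau_n^2\le2m\varepsilon$. Since $\varepsilon$ is arbitrary, $\Phi_n=o(\tau_n^2)$. Hence
$$\|v_n\|_{C^j}\le K\Big(\sum_{k\ne0}|k|^{2j-2}g_k\Big)^{1/2}\Phi_n^{1/2}=o(\tau_n).$$

It follows that $w_{n+1}=e^{-(1+o(1))\tau_n/\theta}$. So for $\eta\in(0,1)$, the increments of $e^{(1+\eta)\tau_n/\theta}$ are eventually bounded below, and those of $e^{(1-\eta)\tau_n/\theta}$ are bounded above. Thus $\tau_n\sim\theta\log n$, and the other claims follow. **QED**

### 4.3 The martingale decomposition

Write $P_n=P_{v_n}$ and $Q_n=Q_{v_n}$. Since $\|v_{n+1}-v_n\|_{\mathcal H}\le Kw_{n+1}$, Lemma 2.1 and Proposition 4.2 give
$$\|Q_n\|\preceq1,\qquad \|P_{n+1}-P_n\|+\|Q_{n+1}-Q_n\|\preceq n^{-1}.\tag{14}$$
Testing against unit vectors shows that the same bounds hold when these operators act on $\mathcal H$-valued functions.

**Lemma 4.3.** *Let $f_n$ be an $\mathcal F_n$-measurable continuous function on $M$, with values in $\mathbb R$ or in $\mathcal H$, bounded by a deterministic constant depending on $n$. Assume that*
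$$\mu_{v_n}f_n=0,\qquad\|f_n\|\preceq1,\qquad\|f_{n+1}-f_n\|\preceq n^{-1}.$$
*Put $u_n=Q_nf_n$ and $N_n=\sum_{j<n}\big(u_j(x_{j+1})-P_ju_j(x_j)\big)$. Then $N$ is a martingale, and*
$$|N_n|\preceq n^{1/2},\qquad\Big|\sum_{j<n}f_j(x_{j+1})-N_n\Big|\preceq1 .$$

**Proof.** Since $f_j=u_j-P_ju_j$,
$$\sum_{j<n}f_j(x_{j+1})=N_n+P_0u_0(x_0)-P_nu_n(x_n)+\sum_{j<n}(P_{j+1}u_{j+1}-P_ju_j)(x_{j+1}).$$
By (14), $\|u_n\|\preceq1$ and $\|P_{n+1}u_{n+1}-P_nu_n\|\preceq n^{-1}$. This proves the second estimate.

For $\eta>0$, the martingale $\sum_j j^{-1/2-\eta}(N_{j+1}-N_j)$ has almost surely summable conditional variances, so it converges. Kronecker's lemma gives the first estimate. **QED**

### 4.4 Estimation of $J(v_n)$

**Proposition 4.4.** *Almost surely there is $C$ such that, for all $n\ge2$ and all $u\in\mathcal H$,*
$$J(v_n)\le J(u)+C\,\frac{1+\|u\|_{\mathcal H}^2}{\log n}.$$

**Proof.** Set
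$$\gamma_n=\omega e^{-\tau_n/\theta},\qquad f_n(x)=e^{-v_n(\xi(x))/\theta}\big(G_{\xi(x)}-\Gamma(v_n)\big).$$
Then (1) reads
$$v_{n+1}-v_n=w_{n+1}\Gamma(v_n)+\gamma_nf_n(x_{n+1}).$$

The image of $\mu_{v_n}$ under $\xi$ has density proportional to $e^{-F-v_n}$. Since $a=1+1/\theta$, the definition (3) of $\Gamma$ gives $\mu_{v_n}f_n=0$. The other assumptions of Lemma 4.3 follow from Proposition 4.2 and the Lipschitz property of $\Gamma$. Hence the partial sums of $f_j(x_{j+1})$ are $\preceq n^{1/2}$ in $\mathcal H$.

Moreover $\gamma_n\preceq n^{-1}$ and $0\le\gamma_n-\gamma_{n+1}\le\gamma_nw_{n+1}/\theta\preceq n^{-2}$. Summation by parts shows that the series
$$e_n=\sum_{j\ge n}\gamma_jf_j(x_{j+1})$$
converges in $\mathcal H$, with $\|e_n\|_{\mathcal H}\preceq n^{-1/2}$. The sequence $\tilde v_n=v_n+e_n$ satisfies
$$\tilde v_{n+1}=\tilde v_n-w_{n+1}\nabla J(\tilde v_n)+r_n,\qquad \|r_n\|_{\mathcal H}\le Kw_{n+1}\|e_n\|_{\mathcal H}\preceq n^{-3/2}.$$
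Apply Lemma 5.1 along each sample path. The result follows, because $\tau_n\sim\theta\log n$ and $|J(v_n)-J(\tilde v_n)|\le K\|e_n\|_{\mathcal H}$. **QED**

### 4.5 Convergence of $F_n$

Let $W_n=F-F_n=a(v_n-v^*)$. Taking $u=-F^{\le R}/a$ in Proposition 4.4 gives, for all $R>0$,
$$\log\int e^{-W_n}dz\le\log\int e^{-F^{>R}}dz+\frac C{\log n}\big(1+\|F^{\le R}\|_{\mathcal H}^2\big).\tag{15}$$

**Proof of Theorem 3.1.** Since $F$ is smooth, $\|F^{>R}\|\to0$. Letting $n\to\infty$ and then $R\to\infty$ in (15) shows that $\int e^{-W_n}dz\to1$. By (5), $\|W_n\|_1\to0$.

As $a>1$, the functions $e^{-W_n/a}$ are uniformly integrable, so they tend to $1$ in $L^1$. The density of $\mu_{v_n}$ with respect to $\mu^*$ is proportional to $e^{-W_n\circ\xi/a}$. Hence $\mu_{v_n}\to\mu^*$ in total variation.

For $f\in C(M)$, Lemma 4.3 applies to $f_n=f-\mu_{v_n}f$ and gives $\frac1n\sum_{j\le n}f(x_j)\to\mu^*f$ almost surely. We conclude by the separability of $C(M)$. **QED**

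**Proof of Theorem 3.2.** Fix $\eta\in(0,1)$ and put $R_\pm=(1\pm\eta)R_n$. For functions $W$ of mean zero,
$$\log\int e^{-W}dz=\big(\tfrac12+o(1)\big)\|W\|_2^2\qquad\text{as }\|W\|\to0.\tag{16}$$

For $|k|\le R_-$ we have $1/g_k\le(\log n)^{1-\eta}$. So (15) and (16) yield
$$\log\int e^{-W_n}dz\le\big(\tfrac12+o(1)\big)\|F^{>R_-}\|_2^2+C(\log n)^{-\eta}.\tag{17}$$
The right side is $O(R_n^{-p})$ for every $p$. By (5), so is $\|W_n\|_1$.

For $|k|>R_+$ we have $g_k^{1/(1+\eta)}\le(\log n)^{-1-\eta}$. Using (6), for every $j$,
$$\sum_{|k|>R_+}|k|^j|\hat F_n(k)|\le a\tau_n(\log n)^{-1-\eta}\sum_k|k|^jg_k^{\eta/(1+\eta)}\le C(\log n)^{-\eta}.\tag{18}$$
Each remaining Fourier coefficient of $W_n$ is at most $\|W_n\|_1$ in modulus. Therefore
$$\|W_n\|_{C^j}\le KR_+^{m+j}\|W_n\|_1+K\sum_{|k|>R_+}|k|^j|\hat F(k)|+C(\log n)^{-\eta}\longrightarrow0 .$$
This proves that $F_n\to F$ in $C^j$.

We may now apply (16) to $W_n$, and (17) becomes the upper bound in (ii). The lower bound follows from (18) and the inequality $\|W_n\|_2\ge\|F^{>R_+}\|_2-\|F_n^{>R_+}\|_2$.

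It remains to identify the constant in (i). Since $w_n\to0$ and $v_n\to v^*$ uniformly,
$$e^{\tau_{n+1}/\theta}-e^{\tau_n/\theta}=(1+o(1))\,\frac\omega\theta\,e^{F(z_{n+1})/(1+\theta)}.$$
The image of $\mu^*$ under $\xi$ has density proportional to $e^{-F/(1+\theta)}$. By Theorem 3.1,
$$\frac{e^{\tau_n/\theta}}n\to\frac{\omega}{\theta\int e^{-F/(1+\theta)}dz}.$$
As $V_n=\tau_n+v_n$, the proof is complete. **QED**

### 4.6 Convergence in law of the reweighted averages

**Proof of Theorem 3.3.** By Theorems 3.1 and 3.2, almost surely,
$$\frac1n\sum_{j<n}\beta_j\to D:=e^{-\kappa(v^*)}\mu^*(e^{v^*\circ\xi})>0 .$$
Let $f_n=e^{v_n\circ\xi-\kappa(v_n)}(f-\mu f)$. This function has mean zero under $\mu_{v_n}$, and it satisfies the other assumptions of Lemma 4.3 as well. Hence, almost surely,
$$\bar f_n-\mu f=\frac{N_n+O(n^{1/4})}{(D+o(1))\,n}.\tag{19}$$

We have $f_n\to Df^*$ uniformly and $v_n\to v^*$ in $C^2$. By Lemma 2.1, $u_n\to Du^*$ uniformly. So the increments of $N$ have a predictable bound $2\|u_n\|$ which is almost surely a bounded sequence, and the conditional Lindeberg condition holds.

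The conditional variance of $N_{n+1}-N_n$ is
$$\big(P_nu_n^2-(P_nu_n)^2\big)(x_n)=D^2\big(P_*(u^*)^2-(P_*u^*)^2\big)(x_n)+o(1).$$
By Theorem 3.1, $\langle N\rangle_n/n\to D^2\Sigma(f)$ almost surely. The functional central limit theorem for martingales [9, Chapter VIII] shows that $(e^{-t/2}N_{\lfloor e^tr\rfloor})_{r\ge0}$ converges in law to $D\,\Sigma(f)^{1/2}B$. Taking $r=e^s$ and using (19) gives the theorem. **QED**

## 5 Appendix: perturbed gradient steps and a trap

### 5.1 Perturbed gradient steps

The following is a deterministic variant of the usual estimate for gradient descent.

**Lemma 5.1.** *Let $J$ be a convex function on a Hilbert space, with bounded Lipschitz gradient. Suppose that*
$$y_{n+1}=y_n-w_{n+1}\nabla J(y_n)+r_n,\qquad 0<w_n\preceq n^{-1},\qquad |r_n|\preceq n^{-3/2}.$$
*Put $\tau_n=w_1+\dots+w_n$. Then there is $C$ such that $\tau_n(J(y_n)-J(u))\le C(1+|u|^2)$ for all $n$ and $u$.*

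**Proof.** We have $|y_{n+1}-y_n|\preceq n^{-1}$, and hence $|y_n|\preceq1$. By convexity,
$$|y_{j+1}-u|^2-|y_j-u|^2\le-2w_{j+1}\big(J(y_j)-J(u)\big)+2|r_j|(|y_j|+|u|)+|y_{j+1}-y_j|^2 .$$
Summing over $j<n$ gives
$$\sum_{j<n}w_{j+1}\big(J(y_j)-J(u)\big)\le C(1+|u|^2).$$

On the other hand, $J(y_{j+1})-J(y_j)\le K|r_j|+K|y_{j+1}-y_j|^2$, and this bound is $\preceq j^{-3/2}$. So $J(y_n)\le J(y_j)+C(1+j)^{-1/3}$ for $j\le n$. Since $\sum_jw_{j+1}(1+j)^{-1/3}<\infty$, the lemma follows. **QED**

### 5.2 Proof of Proposition 3.4

Let $\psi(z)=\cos z-\frac12\cos2z$. This function has mean zero and takes values in $[-3/2,3/4]$. It satisfies $\psi(0)>0$, $\psi'(0)=0$ and $\psi''(0)>0$. With $G^0$ a periodized Gaussian and $\delta\in(0,1)$, set
$$G(z,z')=(1-\delta)\big(1+\tfrac12\psi(z)\psi(z')\big)+\delta\,G^0(z-z').$$
This kernel is smooth, symmetric, strictly positive and strictly positive definite, and it has unit integrals. Choose $r>0$ small and then $\delta$ small. There is then $c_0>0$ such that
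$$\mathrm{sign}(z)\,\partial_zG(z,z')\ge c_0\qquad\text{for } r/4\le|z|\le r\ \text{ and }\ |z'|\le r.\tag{20}$$

Realize the algorithm by $dX_t=-V_n'(X_t)\,dt+\sqrt2\,dB_t$ on $[nh,(n+1)h]$, with $x_n=X_{nh}$. The bound (7) still holds; call its right side $t_n$. Let $D_n$ be the event that
$$\sqrt2\,|B_t-B_s|\le r/4+c_0t_n(t-s)/2\qquad\text{whenever } nh\le s\le t\le(n+1)h .$$
These events are independent. For large $n$, cut the time interval into $\lceil ht_n\rceil$ equal pieces. The event $D_n$ holds if $\sqrt2B$ oscillates by at most $\min(r/8,c_0/4)$ on each piece. Hence
$$\mathsf P(D_n^c)\le Kt_ne^{-c_1t_n},$$
where $c_1>0$ depends only on $r$ and $c_0$. For $\theta>\|G\|/c_1$ these probabilities are summable. Choose $n_0$ so that $\prod_{n\ge n_0}\mathsf P(D_n)>0$ and $c_0t_{n_0}h\ge r$.

Suppose that $n\ge n_0$, that $|x_j|\le r/2$ for all $j\le n$, and that $D_n$ holds. By (20), the drift of $|X|$ is at most $-c_0t_n$ while $r/4\le|X|\le r$. So over any time interval $[s,t]$ spent in this region,
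$$|X_t|\le|X_s|+r/4-c_0t_n(t-s)/2 .$$
Apply this with $s$ the last time before $t$ at which $|X|\le r/4$, or with $s=nh$ if there is no such time in the current period. It shows that $|X|\le3r/4$ throughout the period, and that $|x_{n+1}|\le r/2$.

With positive probability, $|X_t|\le r/2$ for all $t\le n_0h$. This event is independent of $(D_n)_{n\ge n_0}$. So with positive probability $|x_n|\le r/2$ for all $n$. On that event, (20) gives $V_n(r)-V_n(r/4)\ge\frac34rc_0\tau_n\to\infty$. **QED**
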